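\documentclass[a4paper,10pt]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{An optimal bound between the radion and graviton Kaluza Klein masses\\
in non-flat branes with full backreaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two brane Randall Sundrum model with a brane cosmological constant $\Omega$ of either
sign, any number of bulk scalars, arbitrary bulk and brane potentials and the full backreaction.
We prove that if one brane has non-negative tension, the lightest scalar and the first Kaluza Klein
(KK) graviton obey $m_r^2<m_1^2-2\Omega$, and that this bound is optimal. For flat branes the
radion is therefore always lighter than the first KK graviton. For de-Sitter branes with Hubble
rate $H$ the modulus can be stable only if $m_1^2>6H^2$, three times the Higuchi value. The proof
also gives a necessary and sufficient condition for linear stability. Explicit backgrounds show
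that the assumption on the tension cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}
The Randall Sundrum (RS) model traces the gauge hierarchy to the warping of a fifth dimension
bounded by two 3-branes \cite{RS}. The distance between the branes is a modulus, which can be fixed
by a bulk scalar through the Goldberger-Wise (GW) mechanism \cite{GW}. The characteristic states of
the model are the lightest scalar, called the radion, and the first Kaluza Klein (KK) graviton. We
write $m_r$ and $m_1$ for their masses. Both states are sought at colliders, and recently also in
primordial non-Gaussianity \cite{KN,CK}, where the branes are curved.

The model with de-Sitter (dS) or anti de-Sitter (AdS) branes was applied to the hierarchy problem in
\cite{DMS}. Paul and SenGupta \cite{PS} studied its stabilisation and its KK gravitons with the
scalar treated as a probe. They concluded that the GW mechanism survives a large brane cosmological
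constant and that the graviton masses grow with it. With backreaction, necessary and sufficient
stability conditions are known for one scalar and flat branes \cite{LS,KOS,Ole}, while Frolov and
Kofman \cite{FK} found that dS branes tend to make the radion tachyonic. On a warped dS interval the
graviton tower has a gap $m_1^2\ge 9H^2/4$, see \cite{LM}, slightly above the Higuchi bound $2H^2$
\cite{Higuchi}.

More recently the two masses have been related to each other. In flat space, sum rules for spin-2
scattering give $m_r^2\le\frac43m_1^2$. This was found numerically in \cite{MV} and proved in
\cite{BBH}. Ref.~\cite{curved} extends the sum rules to dS and AdS, and obtains a scalar mass bound
and a dS gap above the Higuchi value. In five dimensions, Da Rold, Meg\'{\i}as, Quir\'os and Salas
\cite{DMQS} proved $m_r<m_1$, and its sharpness, for flat stiff branes and one scalar with an
exponential superpotential. They found the same numerically for power-like superpotentials.

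This leaves two questions, which we address for an arbitrary scalar sector:
\begin{enumerate}
\item When is the modulus of an exact background with non-flat branes stable?
\item What is the strongest relation between $m_r$, $m_1$ and the brane cosmological constant
$\Omega$?
\end{enumerate}
Whenever one brane has non-negative tension, as the Planck brane does, the first question is
answered by the variational formula (\ref{main}) below. The answer to the second is
\begin{equation}
 m_r^2<m_1^2-2\Omega .
 \label{intro}
\end{equation}
Sections II and III set up the model. Section IV removes the constraint from the scalar fluctuation
problem. Section V compares the result with the graviton modes, proves (\ref{intro}) and shows that
it is optimal.

\section{Randall Sundrum model with bulk scalars}
On the orbifold $S^1/Z_2$, with signature $(-++++)$, we take
\begin{equation}
 S=M^3\int d^5x\sqrt{-G}\,\big[R-\partial_A\phi\cdot\partial^A\phi-2V(\phi)\big]
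 -2M^3\sum_{\alpha=h,v}\int d^4x\sqrt{-\gamma_\alpha}\;U_\alpha(\phi).
 \label{action}
\end{equation}
Here $\phi=(\phi_1,\dots,\phi_N)$, a dot sums over the fields, and $\gamma_h,\gamma_v$ are the
metrics induced on the hidden and visible branes. The potentials $V$ and $U_\alpha$ are arbitrary
smooth functions, and $V$ includes the bulk cosmological constant. We write $V_\phi$, $V_{\phi\phi}$
for the gradient and the Hessian, and likewise for $U_\alpha$. The tension of a brane is the value
of $2M^3U_\alpha$ on the background.

Either brane may also be \emph{stiff}, which means that $\phi$ is held fixed on it. This is the
limit $U_{\alpha,\phi\phi}\to\infty$ used in \cite{GW,PS}. The GW model is the case $N=1$ with
quadratic $V$, and the original RS model has constant $V$ and $U_h=-U_v>0$.

\section{Generalised Randall Sundrum model with backreaction}
Consider a background
\begin{equation}
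 ds^2=b(z)^{-2}\big(g_{\mu\nu}dx^\mu dx^\nu+dz^2\big),\qquad \phi=\phi(z),\qquad z_h\le z\le z_v ,
\end{equation}
with $b>0$ and $\phi$ smooth on this finite interval. The metric $g$ is maximally symmetric, with
$R_{\mu\nu}[g]=\Omega g_{\mu\nu}$. In terms of the proper coordinate $y$ and the warp factor
$e^{-A}$ of \cite{PS}, one has $b=e^{A}$ and $dz=b\,dy$. We define
\begin{equation}
 K=\frac{\Omega}{3},\qquad w=\frac{b'}{b},\qquad q=\frac13\,\phi'\cdot\phi' ,
\end{equation}
where a prime is $d/dz$. For dS branes $K=H^2$. All masses are measured with $g$. Normalising
$b(z_v)=1$ makes them, and $\Omega$, the values seen on the visible brane.

The field equations are
\begin{align}
 \frac{b''}{b}=w'+w^2&=q+K, \label{bg1}\\
 6(w^2-K)&=\tfrac32q-b^{-2}V, \label{bg2}\\
 \phi''-3w\phi'&=b^{-2}V_\phi . \label{bg3}
\end{align}
The junction conditions are
\begin{equation}
 b'=\pm\tfrac16U_\alpha,\qquad b\,\phi'=\pm\tfrac12U_{\alpha,\phi},
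 \label{junction}
\end{equation}
with the upper sign at $z_h$ and the lower sign at $z_v$, here and below. Thus \emph{the hidden
brane has non-negative tension exactly when $w(z_h)\ge0$}. The reflection $z\to-z$ exchanges the
branes, so it is enough to treat this case.

Any positive $b$ with $b''/b>K$ is an exact solution of some model with $N=1$, by the usual
reconstruction (cf.\ \cite{DFGK}). Eq.~(\ref{bg1}) gives a monotonic $\phi$, and (\ref{bg2}) then
defines $V(\phi)$. Eq.~(\ref{bg3}) follows by differentiating (\ref{bg2}). Finally (\ref{junction})
fixes the values and slopes of the $U_\alpha$, and leaves their second derivatives free.

\section{Modulus stabilisation for non-flat branes}
\subsection{Scalar fluctuations}
We use the longitudinal gauge, in which the branes stay at $z_h,z_v$ and the variables are gauge
invariant \cite{FK}:
\begin{equation}
 ds^2=b^{-2}\big[(1-\Phi Y)g_{\mu\nu}dx^\mu dx^\nu+(1+2\Phi Y)dz^2\big],\qquad
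 \delta\phi=X(z)Y,\qquad \Phi=b^2F(z).
\end{equation}
Here $\Box_gY(x)=\mu^2Y(x)$, and we abbreviate $\lambda=\mu^2+4K$. This form of the metric solves
the traceless part of the $\mu\nu$ Einstein equation.

To first order, a slice of constant $z$ has extrinsic curvature $\mathcal K\gamma_{\mu\nu}$ with
$\mathcal K=-b'-\frac12b^3F'Y$, and scalar curvature $\mathcal R=b^2(12K+3\lambda\Phi Y)$. The
$\mu z$ and $zz$ Einstein equations read $-3\partial_\mu\mathcal K=\partial_\mu\phi\cdot\partial_n\phi$
and $6\mathcal K^2-\frac12\mathcal R=\frac12(\partial_n\phi)^2-V$, with $n$ the unit normal. Using
(\ref{bg3}), their linear parts are equivalent to $C=E=0$, where
\begin{align}
 C&=b^2F'-\tfrac23\,\phi'\cdot X, \label{C}\\
 E&=\phi'\cdot X'-\phi''\cdot X-w\,\phi'\cdot X-\tfrac32(2q-\lambda)\Phi . \label{E}
\end{align}
For $N=1$ these are Eqs.~(8) of \cite{FK}. The scalar field equation is
\begin{equation}
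 X''-3wX'+\mu^2X-b^{-2}V_{\phi\phi}X=2b^{-2}V_\phi\Phi+3\phi'\Phi'
 =2\phi''\Phi+2\phi'(\phi'\cdot X)+3\phi'C .
 \label{KG}
\end{equation}
The trace of the $\mu\nu$ equation then follows from the Bianchi identity. On the branes the
perturbed junction conditions are
\begin{equation}
 C=0,\qquad X'-\phi'\Phi=\pm\frac{1}{2b}U_{\alpha,\phi\phi}X .
 \label{bc}
\end{equation}
On a stiff brane the second condition is replaced by $X=0$.

A \emph{physical mode} is a non-zero pair $(F,X)$ that satisfies $C=E=0$, (\ref{KG}) and (\ref{bc}).
We denote by $m_r^2$ the smallest $\mu^2$ of a physical mode. The modulus is linearly stable if
$m_r^2\ge0$ for $K\ge0$, and if $m_r^2\ge9K/4$ for $K<0$ \cite{BF}.

\subsection{The unconstrained problem}
Every physical mode solves
\begin{align}
 -\frac1b(bF')'+(2q-4K)F+\frac{4}{3b^2}\,\phi''\cdot X&=\mu^2F, \label{I}\\
 -b^3(b^{-3}X')'+\mathcal MX+2b^2\phi''F&=\mu^2X, \label{II}
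\end{align}
where $\mathcal M_{ij}=b^{-2}(V_{\phi\phi})_{ij}+2\phi_i'\phi_j'$. Indeed, substitution of
(\ref{C}) and (\ref{E}) shows that (\ref{I}) is the same as
\begin{equation}
 C'-wC+\tfrac23E=0,
 \label{CE1}
\end{equation}
and (\ref{II}) is (\ref{KG}) without its last term. For flat slices a coupled system of this kind,
supplemented by the constraint $C=0$, was given by Aybat and George \cite{AG}; see also \cite{GP}.
We shall impose the constraint only on the branes, and show that the lowest mode then obeys it
everywhere.

Eqs.~(\ref{I}), (\ref{II}) and (\ref{bc}) are the Euler-Lagrange equations and natural boundary
conditions of the quotient $\mathcal Q/\mathcal N$, where
\begin{align}
 \mathcal N[F,X]&=\int\Big(bF^2+\frac{2}{3b^3}X\cdot X\Big)dz, \\
 \mathcal Q[F,X]&=\int\Big(bF'^2+b(2q-4K)F^2+\frac{8}{3b}F\,\phi''\cdot X
 +\frac{2}{3b^3}\big(X'\cdot X'+X\cdot\mathcal MX\big)\Big)dz \nonumber\\
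 &\quad-\frac43\Big[\frac{F\,\phi'\cdot X}{b}\Big]_{z_h}^{z_v}
 +\sum_{\alpha}\frac{X\cdot U_{\alpha,\phi\phi}X}{3b^4}\Big|_{z_\alpha}.
 \label{Q}
\end{align}
The trial functions range over the Sobolev space $H^1$. On a stiff brane we require $X=0$ and omit
the corresponding boundary terms.

All coefficients are smooth and the kinetic terms are positive. The boundary terms are controlled by
$|f(z_\alpha)|^2\le\epsilon\int f'^2+c_\epsilon\int f^2$. The problem is therefore self-adjoint with
discrete spectrum, and $\mathcal Q/\mathcal N$ attains its minimum on a smooth eigenfunction.
Nothing has been divided by $\phi'$, so the background fields may have turning points.

\subsection{Propagation of the constraint}
Let $(F,X)$ be any solution of (\ref{I}) and (\ref{II}). Put $s=\phi'\cdot X$, $t=\phi''\cdot X$ and
$W=\phi'\cdot X'-t$. Then
\begin{equation}
 s'=W+2t,\qquad \Phi'=2w\Phi+C+\tfrac23s,\qquad E=W-ws-\tfrac32(2q-\lambda)\Phi .
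\end{equation}
Differentiating (\ref{bg3}) gives $b^{-2}V_{\phi\phi}\phi'=\phi'''-w\phi''-(3w'+6w^2)\phi'$. The
product of (\ref{II}) with $\phi'$ therefore yields
\begin{equation}
 W'=\phi'\cdot X''-\phi'''\cdot X=3wW+2wt+(6q-\mu^2-3w'-6w^2)s+3q'\Phi .
\end{equation}
In $E'$ the terms in $t$ and $q'$ cancel, leaving
\begin{equation}
 E'=2wW+(4q+4K-4w'-6w^2)s-3w(2q-\lambda)\Phi-\tfrac32(2q-\lambda)C .
\end{equation}
By (\ref{bg1}) the coefficient of $s$ is $-2w^2$. Hence
\begin{equation}
 E'=2wE-\tfrac32(2q-\lambda)C .
 \label{CE2}
\end{equation}
Now write $C=b^3\chi$. Eq.~(\ref{CE1}) gives $E=-\frac32b^3(\chi'+2w\chi)$, and (\ref{CE2}) becomes
$\chi''+3w\chi'+2(w'+w^2)\chi=(2q-\lambda)\chi$. Using (\ref{bg1}) and the boundary condition $C=0$,
we arrive at
\begin{equation}
 -(b^3\chi')'=(\mu^2+6K)\,b^3\chi,\qquad \chi(z_h)=\chi(z_v)=0 .
 \label{chi}
\end{equation}
The potentials have dropped out. If $\chi=0$, then $C=E=0$ and (\ref{KG}) holds. We conclude that
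\emph{an eigenfunction of $\mathcal Q/\mathcal N$ is a physical mode unless $\mu^2+6K$ is an
eigenvalue of (\ref{chi})}.

\subsection{One scalar with stiff branes}
We shall also need a lower bound on $m_r^2$ in the case $N=1$, $q>0$, with both branes stiff. Here
$C=0$ gives $X=3b^2F'/(2\phi')$, and (\ref{I}) reduces to the equation of \cite{FK},
\begin{equation}
 -(\rho F')'+2\rho\,(w'+w^2)F=(\mu^2+6K)\rho F,\qquad \rho=\frac bq,\qquad F'(z_h)=F'(z_v)=0 .
 \label{single}
\end{equation}
For any smooth function $\sigma$,
\begin{equation}
 \int\rho F'^2dz=\int\rho(F'+\sigma F)^2dz-\big[\rho\sigma F^2\big]_{z_h}^{z_v}
 +\int\big((\rho\sigma)'-\rho\sigma^2\big)F^2dz .
\end{equation}
Multiply (\ref{single}) by $F$ and integrate. If $\sigma(z_h)\ge0\ge\sigma(z_v)$, we obtain an
inequality of Barta type \cite{Barta},
\begin{equation}
 m_r^2+6K\ge\min_zB,\qquad B=2(w'+w^2)+\sigma'+\sigma(w-\sigma)-\sigma\,\frac{q'}{q}.
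 \label{barta}
\end{equation}

\section{Graviton modes}
A transverse traceless fluctuation $g_{\mu\nu}\to g_{\mu\nu}+\psi(z)h_{\mu\nu}(x)$ describes a
graviton of mass $m$, with $(\Box_g-2K-m^2)h_{\mu\nu}=0$, when \cite{DFGK}
\begin{equation}
 -b^3(b^{-3}\psi')'=m^2\psi,\qquad\psi'(z_h)=\psi'(z_v)=0 .
\end{equation}
The eigenvalues are $0=m_0^2<m_1^2<m_2^2<\dots$. For $m\neq0$ the maps $\chi=b^{-3}\psi'$ and
$\psi=-b^3\chi'/m^2$ are inverse to each other. They identify this problem with
\begin{equation}
 \chi''+3w\chi'+m^2\chi=0,\qquad\chi(z_h)=\chi(z_v)=0,
 \label{dual}
\end{equation}
whose eigenvalues are all positive. The eigenvalues of (\ref{chi}) are thus exactly the $m_n^2$ with
$n\ge1$. For flat branes, this degeneracy between unphysical scalars and KK gravitons is familiar
from the analysis of the Goldstone modes \cite{CSW}.

It follows that any eigenfunction of $\mathcal Q/\mathcal N$ with $\mu^2<m_1^2-6K$ is physical. It
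remains to show that one exists.

\subsection{Comparison with the radion}
Take trial functions with $X=0$, which are admissible for all brane potentials. By (\ref{bg1}),
\begin{equation}
 \min_F\frac{\mathcal Q[F,0]}{\mathcal N[F,0]}=\theta-6K,\qquad
 \theta=\min_F\frac{\int(bF'^2+2b''F^2)\,dz}{\int bF^2\,dz}.
 \label{theta}
\end{equation}
Both $\theta$ and $m_1^2$ depend on $b$ alone. We claim that
\begin{equation}
 \theta<m_1^2\qquad\text{for every smooth $b>0$ with $w(z_h)\ge0$.}
 \label{claim}
\end{equation}

Let $F_0$ be the minimiser in (\ref{theta}). It is strictly positive on the closed interval, has
$F_0'=0$ at both ends, and obeys $F_0''+wF_0'=(2w'+2w^2-\theta)F_0$. The function
$\eta=2w-F_0'/F_0$ is therefore bounded, and it satisfies
\begin{equation}
 \eta'=\eta^2-5w\eta+4w^2+\theta,\qquad\eta(z_h)=2w(z_h)\ge0 .
 \label{eta}
\end{equation}
Let $\chi_1$ be the ground state of (\ref{dual}). It is positive inside the interval and has simple
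zeros at the ends. Then $\xi=-\chi_1'/\chi_1$ satisfies
\begin{equation}
 \xi'=\xi^2-3w\xi+m_1^2,
 \label{xi}
\end{equation}
with $\xi\to-\infty$ at $z_h$ and $\xi\to+\infty$ at $z_v$.

The key step is a change of variable that relates these two Riccati equations for every $w$. Define
$\tau(z)>0$ and $f(z)$ by
\begin{equation}
 \xi=m_1\Big(2\tau-\frac1\tau\Big),\qquad f=m_1\Big(\tau+\frac23\tau^3\Big).
\end{equation}
The first relation is a smooth increasing bijection from $(0,\infty)$ to the real line. Hence
$f\to0$ at $z_h$ and $f\to+\infty$ at $z_v$. Since $df/d\xi=\tau^2$, Eq.~(\ref{xi}) gives
\begin{equation}
 f'=m_1^2(4\tau^4-3\tau^2+1)-3m_1w(2\tau^3-\tau).
\end{equation}
Expanding in $\tau$, one finds a perfect square:
\begin{align}
 f^2-5wf+4w^2+m_1^2-f'
 &=4w^2-8m_1w\Big(\tau-\frac{\tau^3}{3}\Big)+m_1^2\Big(4\tau^2-\frac83\tau^4+\frac49\tau^6\Big)
 \nonumber\\
 &=4\Big[w-m_1\Big(\tau-\frac{\tau^3}{3}\Big)\Big]^2 .
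 \label{square}
\end{align}
Combining (\ref{eta}) and (\ref{square}),
\begin{equation}
 (\eta-f)'=(\eta+f-5w)(\eta-f)+(\theta-m_1^2)+4\Big[w-m_1\Big(\tau-\frac{\tau^3}{3}\Big)\Big]^2 .
\end{equation}
Suppose that $\theta\ge m_1^2$. Then the function
\[
 (\eta-f)\exp\Big[-\int_{z_h}^z(\eta+f-5w)\,d\tilde z\Big]
\]
is continuous and non-decreasing on $[z_h,z_v)$, and it starts at $2w(z_h)\ge0$. So $\eta\ge f$
throughout. This is impossible, because $\eta$ is bounded and $f$ diverges at $z_v$. The claim
(\ref{claim}) is proved.

By (\ref{theta}) and (\ref{claim}), the lowest eigenvalue of $\mathcal Q/\mathcal N$ lies strictly
below $m_1^2-6K$, so its eigenfunction is physical. Every physical mode is an eigenfunction of
$\mathcal Q/\mathcal N$, so no physical mode is lighter. This establishes our main result.

\medskip\noindent\textbf{Theorem.} \emph{Consider any background of Section III, with any $\Omega$,
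any number of scalars and any potentials. If at least one brane has non-negative tension, then}
\begin{equation}
 m_r^2=\min_{F,X}\frac{\mathcal Q[F,X]}{\mathcal N[F,X]}\;<\;m_1^2-2\Omega .
 \label{main}
\end{equation}
\emph{In particular, the modulus is linearly stable if and only if $\mathcal Q\ge0$ for
$\Omega\ge0$, and if and only if $\mathcal Q\ge\frac34\Omega\,\mathcal N$ for $\Omega<0$.}
\medskip

Two exact cases provide a check. For constant $\phi$ we have $q=0$, and $F=1$, $X=0$ is the known
radion with $\mu^2=-4K$ \cite{GS,CF}. Eq.~(\ref{claim}) then reduces to the Higuchi inequality
$m_1^2>2K$. For the linear dilaton $b=e^{\kappa z}$ with $\kappa^2>K$ and stiff branes,
(\ref{single}) and (\ref{dual}) give $m_r^2+6K=2\kappa^2$ and
$m_1^2=\frac94\kappa^2+\pi^2/(z_v-z_h)^2$.

\subsection{Optimality and the role of the tension}
One family of backgrounds shows both that (\ref{main}) is optimal and that its hypothesis is needed.
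Fix $K$ and $\kappa>0$ with $\kappa^2>K$. For large $L$, let
\begin{equation}
 b=\cosh(\kappa z)\,e^{\kappa z^2/2L},\qquad w=\kappa(T+u),\qquad T=\tanh\kappa z,\qquad u=\frac zL,
\end{equation}
on a subinterval of $[-L,L]$. Since $Tu\ge0$,
\begin{equation}
 q=\kappa^2(1+2Tu+u^2)+\frac\kappa L-K>\kappa^2-K>0 .
\end{equation}
By Section III this is an exact solution with one scalar. We take both branes to be stiff.

Because $\kappa z(1-T^2)$ is bounded, $q'/q=O(1/L)$ uniformly in $z$. In (\ref{barta}) choose
$\sigma=\frac\kappa2(T-u\tanh\kappa L)$. This vanishes at $z=\pm L$, and it is non-negative on
$[0,L]$ by the concavity of $T$. Uniformly in $z$,
\begin{align}
 B&=\kappa^2\Big[2(1+2Tu+u^2)+\tfrac12(1-T^2)+\tfrac14(T-u)(T+3u)\Big]+O(1/L)\nonumber\\
 &=\kappa^2\Big[\tfrac52-\tfrac14T^2+\tfrac92Tu+\tfrac54u^2\Big]+O(1/L).
\end{align}
So on each of the intervals $[1/\kappa,L]$ and $[-L,L]$,
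\begin{equation}
 m_r^2+6K\ge\tfrac94\kappa^2-O(1/L).
 \label{lower}
\end{equation}
For the graviton, the substitution $\chi=b^{-3/2}v$ in (\ref{dual}) gives
\begin{equation}
 m_1^2=\min_{v(z_h)=v(z_v)=0}\frac{\int(v'^2+Pv^2)\,dz}{\int v^2\,dz},\qquad
 P=\tfrac94w^2+\tfrac32w' .
 \label{ritz}
\end{equation}
The two intervals behave differently.

\begin{itemize}
\item \emph{The interval $[1/\kappa,L]$.} The hidden brane has positive tension. Let
$\ell=\sqrt{L/\kappa}$, and take $v=\sin(\pi z/\ell)$ on $[\ell,2\ell]$ and $v=0$ elsewhere. Then
\begin{equation}
 m_1^2\le\frac{\pi^2}{\ell^2}+\frac94\kappa^2\Big(1+\frac{2\ell}{L}\Big)^2
 +\frac32\Big(\frac{\kappa^2}{\cosh^2\kappa\ell}+\frac\kappa L\Big),
\end{equation}
and the right side tends to $\frac94\kappa^2$. Together with (\ref{main}) and (\ref{lower}), this
gives
\begin{equation}
 \lim_{L\to\infty}m_1^2=\lim_{L\to\infty}(m_r^2+2\Omega)=\tfrac94\kappa^2 .
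 \label{sharp}
\end{equation}
The bound (\ref{main}) is therefore approached arbitrarily closely, for every $\Omega$ and at every
value $m_1^2>\max(0,9K/4)$.

\item \emph{The interval $[-L,L]$.} Both tensions are negative. Here
$P\ge P_\infty=\kappa^2\big(\frac94-\frac34\,\mathrm{sech}^2\kappa z\big)$, and $P\to P_\infty$
uniformly on compact sets. On the real line, $P_\infty$ has the ground state
$\mathrm{sech}^{1/2}\kappa z$ with eigenvalue $2\kappa^2$. Hence $m_1^2\ge2\kappa^2$, and compactly
supported trial functions in (\ref{ritz}) show that $m_1^2\to2\kappa^2$. With (\ref{lower}),
\begin{equation}
 \liminf_{L\to\infty}\frac{m_r^2+2\Omega}{m_1^2}\ge\frac98 ,
 \label{counter}
\end{equation}
so the inequality in (\ref{main}) fails.
\end{itemize}

These examples locate our result relative to the sum rule bounds \cite{MV,BBH,curved}. Those bounds
apply to a wider class of theories and make no reference to brane tensions. We have not compared the
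curved space constants of \cite{curved} with ours directly. However, by (\ref{counter}), a bound on
$m_r^2$ that holds for both signs of the tension cannot be lower than $\frac98m_1^2-2\Omega$ in the
range $m_1^2>\max(0,2K)$. It is thus strictly weaker than (\ref{main}) for models with a Planck
brane.

In the rest of this section one brane has non-negative tension, unless stated otherwise.

\subsection{Anti de-Sitter brane ($\Omega<0$)}
The theorem reads $m_r^2<m_1^2+2|\Omega|$. The radion can now be heavier than the first KK graviton,
as (\ref{sharp}) shows, but the excess in squared mass stays below $2|\Omega|$.

For one scalar with $\phi'\ne0$ and stiff branes, (\ref{barta}) with $\sigma=0$ gives
$m_r^2\ge-4K+2\min q$. This is the AdS form of the positivity of $\lambda$ noted in \cite{FK}. Every
such background is stable, whatever the backreaction, and
\begin{equation}
 \tfrac43|\Omega|<m_r^2<m_1^2+2|\Omega| .
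\end{equation}

\subsection{de-Sitter brane ($\Omega>0$)}
With $\Omega=3H^2$, a stable modulus requires
\begin{equation}
 m_1^2>6H^2+m_r^2\ge6H^2 .
 \label{dS}
\end{equation}
The number 6 is optimal. Indeed, for $\kappa^2$ slightly above $8H^2/3$ and large $L$, the
backgrounds (\ref{sharp}) are stable and have $m_1^2$ as close to $6H^2$ as desired. The tension
again matters. For $8H^2/3<\kappa^2<3H^2$ and large $L$, the backgrounds (\ref{counter}) are stable
although $m_1^2<6H^2$.

The variational formula also limits the probe approximation. The trial function $F=1$, $X=0$ gives
\begin{equation}
 m_r^2\le-4H^2+\frac23\,\frac{\int(\partial_y\phi)^2\,dy}{\int e^{2A}\,dy}.
 \label{probe}
\end{equation}
For one scalar and stiff branes a sharper estimate was given in \cite{FK}, while (\ref{probe}) holds
for any fields and brane potentials. In the proper coordinate, (\ref{bg1}) is
$\partial_y^2A=H^2e^{2A}+\frac13(\partial_y\phi)^2$. The treatment of \cite{PS} keeps the first term
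and drops the second. By (\ref{probe}), in every stable dS background the integral of the dropped
term is at least twice that of the term kept. The backreaction therefore cannot be neglected in
comparison with the brane curvature, even when the ratio of the brane values of $\phi$ is close to
one.

Eq.~(\ref{dS}) also constrains inflationary signals. The oscillation frequency
$(m^2/H^2-9/4)^{1/2}$ of any KK graviton signal must exceed $\sqrt{15}/2\simeq1.94$. For example,
Ref.~\cite{CK} quotes a GW benchmark with $m_r\simeq1.80H$ and $m_1\simeq1.57H$, where $m_r$ is
obtained from an effective radion potential. For this radion mass (\ref{dS}) demands $m_1>3.0H$, so
the pair cannot be the exact spectrum of a model (\ref{action}) with a Planck brane. We have not
traced the origin of the difference. The model independent data analysis of \cite{CK} is unaffected.

Table~\ref{tab} collects the results.

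\begin{table}[!h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline\hline
$\Omega$ & Stable if and only if & Optimal bound & Consequence\\
\hline
$<0$ & $\mathcal Q\ge\frac34\Omega\,\mathcal N$ & $m_r^2<m_1^2+2|\Omega|$ &
 the radion can exceed $m_1$\\
$0$ & $\mathcal Q\ge0$ & $m_r^2<m_1^2$ & the radion is lighter than every KK graviton\\
$3H^2$ & $\mathcal Q\ge0$ & $m_r^2<m_1^2-6H^2$ & stability requires $m_1>\sqrt6\,H$\\
\hline
\end{tabular}
\caption{Stability criterion and mass bound when one brane has non-negative tension, for any number
of bulk scalars and any potentials.}
\label{tab}
\end{table}

\section{Conclusion}
For two brane models with a brane of non-negative tension, we have obtained the following.
\begin{itemize}
\item The radion mass is the minimum of the unconstrained quotient $\mathcal Q/\mathcal N$. This
decides linear stability for every brane cosmological constant, with full backreaction and an
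arbitrary scalar sector.

\item The radion and the first KK graviton obey $m_r^2<m_1^2-2\Omega$, and the bound is optimal. For
flat branes it lowers the constant $4/3$ of \cite{MV,BBH} to $1$ in this class of models, and it
extends the result of \cite{DMQS} from exponential superpotentials to all potentials. For stable dS
branes it raises the graviton gap from $9H^2/4$ to $6H^2$.

\item The analysis is classical and linear. It does not address tunnelling or whether the minimum is
global, and it excludes brane kinetic and higher curvature terms. When both tensions are negative
the bound fails, and we have not determined its replacement. For flat branes the best constant in
that case lies between $9/8$ and the value $4/3$ of \cite{BBH}.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{RS} L. Randall and R. Sundrum, Phys. Rev. Lett. 83 (1999) 3370.
\bibitem{GW} W. D. Goldberger and M. B. Wise, Phys. Rev. Lett. 83 (1999) 4922.
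\bibitem{KN} S. Kumar and M. Nee, Warped dimensions at the cosmological collider, arXiv:2510.19900.
\bibitem{CK} A. P. Cassem and S. Kumar, First search for Kaluza-Klein gravitons and radion using
Planck data, arXiv:2607.02651.
\bibitem{DMS} S. Das, D. Maity and S. SenGupta, JHEP 0805 (2008) 042.
\bibitem{PS} T. Paul and S. SenGupta, Graviton Kaluza Klein modes in non-flat branes with stabilised
modulus, arXiv:1601.05564.
\bibitem{LS} J. Lesgourgues and L. Sorbo, Goldberger-Wise variations: stabilizing brane models with
a bulk scalar, hep-th/0310007.
\bibitem{KOS} D. Konikowska, M. Olechowski and M. G. Schmidt, Radion stabilization with(out)
Gauss-Bonnet interactions and inflation, hep-th/0603014.
\bibitem{Ole} M. Olechowski, Stability of multibrane models, arXiv:2408.15343.
\bibitem{FK} A. V. Frolov and L. Kofman, Can inflating braneworlds be stabilized?, hep-th/0309002.
\bibitem{LM} D. L\"ust and J. Masias, A LooKK at the Higuchi bound, arXiv:2609.16103.
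\bibitem{Higuchi} A. Higuchi, Nucl. Phys. B 282 (1987) 397.
\bibitem{MV} M. Mirbabayi and G. Villadoro, How heavy can moduli be?, arXiv:2603.09817.
\bibitem{BBH} F. Bertucci, J. Bonifacio and K. Hinterbichler, Moduli bounds from spin-2 sum rules,
arXiv:2608.05273.
\bibitem{curved} Massive graviton sum rules in curved spacetimes, arXiv:2612.38006.
\bibitem{DMQS} L. Da Rold, E. Meg\'{\i}as, M. Quir\'os and L. Salas, Upper bounds on the radion mass
in a warped extra dimension, arXiv:2611.25473.
\bibitem{DFGK} O. DeWolfe, D. Z. Freedman, S. S. Gubser and A. Karch, Phys. Rev. D 62 (2000) 046008.
\bibitem{BF} P. Breitenlohner and D. Z. Freedman, Annals Phys. 144 (1982) 249.
\bibitem{AG} S. M. Aybat and D. P. George, Stability of scalar fields in warped extra dimensions,
arXiv:1006.2827.
\bibitem{GP} T. Gherghetta and M. Peloso, Stability analysis of 5D gravitational solutions with $N$
bulk scalar fields, arXiv:1109.5776.
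\bibitem{Barta} J. Barta, C. R. Acad. Sci. Paris 204 (1937) 472.
\bibitem{CSW} R. S. Chivukula, E. H. Simmons and X. Wang, Supersymmetry and sum rules in the
Goldberger-Wise model, Phys. Rev. D 106 (2022) 035026.
\bibitem{GS} U. Gen and M. Sasaki, Prog. Theor. Phys. 105 (2001) 591.
\bibitem{CF} Z. Chacko and P. J. Fox, Phys. Rev. D 64 (2001) 024015.
\end{thebibliography}
\end{document}
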